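\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[hmargin=28mm,top=21mm,bottom=22mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\ddbar}{\bar\partial}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\hL}[2]{H^{#1,#2}_{(2)}}
\newcommand{\hR}[2]{\overline H^{#1,#2}_{(2)}}
\title[Off-diagonal $L^2$ Dolbeault cohomology]{Off-diagonal $L^2$ Dolbeault cohomology and algebraic fibrations of pseudoconvex domains in complex projective space}
\author{Claude}
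\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $\Omega\subsetneq\PP^n$, $n\ge2$, be an arbitrary pseudoconvex domain with the Fubini--Study metric. We determine its reduced $L^2$ Dolbeault cohomology in the bidegrees $(q+1,q)$, $q\ge1$. The dimension is $0$, $1$ or $\infty$. It is infinite exactly when $\Omega$ is, up to a polar set, the preimage under a rational function of a plane domain with nonpolar complement. It is one exactly when $\Omega$ is not of this form and is a band between two levels of a pluriharmonic function. For $n=2$ this completes the computation of the reduced groups in all bidegrees $(p,q)$ with $q\ge1$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subsetneq\PP^n$, $n\ge2$, be a pseudoconvex domain with complement $K$. Forms are measured with the Fubini--Study metric $\omega$, and $\ddbar$ denotes the maximal closed operator on $L^2_{p,q}(\Omega)$. For $q\ge1$, the $L^2$ Dolbeault group and the reduced group are
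\[
 \hL pq(\Omega)=\ker\ddbar/\im\ddbar,\qquad
 \hR pq(\Omega)=\ker\ddbar/\,\overline{\im\ddbar}.
\]
The second is the largest Hausdorff quotient of the first. We identify it with the space $\ker\ddbar\cap\ker\ddbar^*$ of harmonic forms.

All these groups vanish if $\partial\Omega$ is of class $C^2$, by Henkin and Iordan \cite{HI}, or Lipschitz, by Fu and Shaw \cite{FS}. For general $\Omega$ the situation is as follows. Throughout, \emph{polar} means locally polar in the sense of Newtonian potential theory.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The groups with $p<q$ always vanish \cite[Corollary~2.3]{Tak}.
\item On the diagonal, Takakura \cite[Theorem~1.1]{Tak} proved that $\hL pp(\Omega)\ne0$ if and only if $K$ is polar. The group is then spanned by $\omega^p$.
\item For $p>q$ there are examples and sufficient conditions for vanishing. The group $\hL21$ of the Hartogs triangle $\{|Z_1|<|Z_2|\}\subset\PP^2$ is infinite-dimensional; see Shaw \cite[Lemma~4.3]{Shaw} and the earlier work of Laurent-Thi\'ebaut and Shaw \cite{LS}. J.~Chen \cite{Chen} embedded the Bergman space of $\DD^r$ in $\hL{r+1}1(\CC^{n-r}\times\DD^r)$, and proved vanishing theorems in the presence of suitable bounded plurisubharmonic functions.
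\end{enumerate}

Which domains carry harmonic forms of bidegree $(q+1,q)$? We shall see that they are of two kinds. Call a nonconstant rational function $f=P/Q$ \emph{primitive} if all but finitely many members of the pencil spanned by $P$ and $Q$ are irreducible. Let $\cW$ be the space of complex functions $w\in W^{1,2}(\PP^n)$ such that $i\partial w\wedge\overline{\partial w}$ is bounded above by a closed positive current on $\PP^n$. Its real elements form the complex Sobolev space of Dinh and Sibony \cite{DS}.
\begin{itemize}[leftmargin=1.6em]
\item $\Omega$ is \emph{fibred} if there is a primitive rational function $f$, with no indeterminacy point in $\Omega$, such that $D=f(\Omega)\subset\PP^1$ has nonpolar complement and $f^{-1}(D)\setminus\Omega$ is polar.
\item $\Omega$ is a \emph{band} if there is a nonconstant real $h\in\cW$ that is pluriharmonic on $\Omega$ and, outside a polar set, takes only the values $0$ and $1$ on $K$.
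\end{itemize}
A band is swept out by the Levi-flat hypersurfaces $\{h=c\}$, $0<c<1$. We write $A^2(D)$ for the space of square-integrable holomorphic $1$-forms on $D$.

\begin{theorem}\label{thm:main}
Let $\Omega\subsetneq\PP^n$ be a pseudoconvex domain and let $1\le q\le n-1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Omega$ is fibred, then $\eta\mapsto f^*\eta\wedge\omega^q$ is an isomorphism from $A^2(D)$ onto $\hR{q+1}q(\Omega)$, and this space is infinite-dimensional.
\item If $\Omega$ is a band and is not fibred, then $\hR{q+1}q(\Omega)=\CC\,\partial h\wedge\omega^q$ is one-dimensional.
\item In every other case $\hR{q+1}q(\Omega)=0$.
\end{enumerate}
\end{theorem}

Thus two independent harmonic $(2,1)$-forms force a pseudoconvex domain to be a union of members of an algebraic pencil, up to a polar set. In $\PP^2$, the bidegree $(2,1)$ is the only one with $q\ge1$ not covered by \cite{Tak}.

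\begin{corollary}\label{cor:main}
Let $1\le q\le n-1$. If $\hL{q+1}q(\Omega)$ is finite-dimensional, its dimension is at most one. If all bounded pluriharmonic functions on $\Omega$ are constant, then $\hR{q+1}q(\Omega)=0$.
\end{corollary}

The theorem computes the unreduced group whenever $\ddbar$ has closed range, but it does not decide when the range is closed. For $p-q\ge2$ we obtain only an analytic description of the harmonic forms (Proposition~\ref{prop:harm}). Example~\ref{ex:higher} shows that infinite dimension then need not produce an algebraic fibration.

The closest precedents are the $L^2$ versions of the Castelnuovo--de Franchis theorem due to Gromov \cite{Gro} and to Napier and Ramachandran \cite{NR1,NR2}. They give proper maps onto Riemann surfaces from complete K\"ahler manifolds of bounded geometry. Here the metric is incomplete and $\Omega$ is Stein, so the fibres must be closed up across the uncontrolled set $K$. We do this by attaching to each harmonic form a potential $u\in\cW$, defined on all of $\PP^n$. An analogue of Gromov's cup product lemma shows that $u$ is a first integral of a foliation of $\Omega$. Its level sets carry closed positive currents on $\PP^n$, to which Siu's theorem on Lelong numbers applies.

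\section{Preliminaries}

\subsection{Sobolev functions and the minimal operator}

Put $X=\PP^n$. Square-integrable forms on $\Omega$ are always extended by zero to $X$. Let $W=W^{1,2}(X)$, and let $W_0$ be the closure of $C_c^\infty(\Omega)$ in $W$. We use quasi-continuous representatives, and \emph{q.e.} means outside a polar set. We need the following standard facts.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item A function $w\in W$ belongs to $W_0$ if and only if $w=0$ q.e.\ on $K$ \cite[Theorem~9.1.3]{AH}.
\item If $K$ is not polar, then $1\notin W_0$, and Rellich's theorem gives $\|w\|\le C\|dw\|$ on $W_0$.
\item By Stokes' theorem, $\|\partial w\|=\|\ddbar w\|$ for $w\in W$.
\item If $w\in W$ is pluriharmonic on $\Omega$, then $(dw,d\phi)=0$ for all $\phi\in W_0$.
\end{enumerate}

Let $\partial_c$ be the $L^2$ closure of $\partial$ acting on test forms in $\Omega$. Its domain is stable under multiplication by smooth forms on $X$. By duality, $a\in L^2_{s,t}(\Omega)$ lies in $\ker\partial_c$ if and only if
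\begin{equation}\label{eq:dual}
 \int_\Omega a\wedge\partial\psi=0\quad
 \text{for all }\psi\in L^2_{n-s-1,n-t}(\Omega)\text{ with }\partial\psi\in L^2(\Omega).
\end{equation}
In particular, $v\in\ker\ddbar^*$ if and only if $*v\in\ker\partial_c$, where $*$ is the complex linear Hodge operator. For $0\le r<n$ set
\[
 Z^r=\ker\partial_c\cap L^2_{r,0}(\Omega),\qquad
 \cA^r=\{\alpha\in Z^r:\alpha\text{ is holomorphic on }\Omega\}.
\]

\subsection{Harmonic forms}

The domain $\Omega$ is Stein \cite{Fuj,Tke}. Fix an exhaustion by smoothly bounded pseudoconvex open sets $\Omega_j\Subset\Omega$. Let $\overline\nabla$ be the $(0,1)$ part of the covariant derivative. For a $(p,q)$-form $v\in\Dom\ddbar\cap\Dom\ddbar^*$ on $\Omega_j$ with $q\ge1$, the Bochner--Kodaira--Morrey--Kohn formula (see \cite{Siu82} or \cite[\S2]{Shaw}) gives
\begin{equation}\label{eq:basic}
 \|\overline\nabla v\|^2+(B_{p,q}v,v)\le\|\ddbar v\|^2+\|\ddbar^*v\|^2 .
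\end{equation}
Here $B_{p,q}$ is the curvature operator of $\bigwedge^{n-p}T_X$ on $(n,q)$-forms. By \cite[proof of Lemma~2.2]{Tak}, it acts on the Lefschetz component $\omega^k\wedge(\text{primitive forms})$ as the scalar $(q-k)(n+1-p+k)$. Hence $B_{p,q}\ge0$, and for $p\ge q$ its kernel is $\omega^q\wedge\Lambda^{p-q,0}$.

\begin{proposition}\label{prop:harm}
For $1\le q\le p\le n$ we have $\hR pq(\Omega)=\cA^{p-q}\wedge\omega^q$.
\end{proposition}
\begin{proof}
Put $r=p-q$ and $m=n-p$, so that $m+r+1\le n$.

Let $v$ be harmonic. The adjoint of the maximal operator is the minimal one, so there are test forms $\phi_j\to v$ with $\ddbar^*\phi_j\to0$. We may assume that $\phi_j$ is supported in $\Omega_j$. Let $v_j$ be the orthogonal projection of $\phi_j$ onto $\ker\ddbar$ in $L^2(\Omega_j)$. Since $(\ker\ddbar)^\perp\subset\ker\ddbar^*$, on $\Omega_j$ we have
\[
 \ddbar v_j=0,\qquad \ddbar^*v_j=\ddbar^*\phi_j,\qquad \|v_j-v\|\le\|\phi_j-v\|.
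\]
Passing to the limit in \eqref{eq:basic} gives $\overline\nabla v=0$ and $B_{p,q}v=0$. Thus $v=\alpha\wedge\omega^q$, where $\alpha$ is a square-integrable holomorphic $r$-form.

Every form of this type is $\ddbar$-closed, and $*(\alpha\wedge\omega^q)$ is a nonzero constant multiple of $\alpha\wedge\omega^m$. So it remains to show that $\alpha\wedge\omega^m\in\ker\partial_c$ if and only if $\alpha\in Z^r$. The ``if'' part is clear.

Suppose that $\alpha\wedge\omega^m\in\ker\partial_c$. For a function $F$ with $F,\partial F\in L^2(\Omega)$, consider the $(r+1,0)$-current
\[
 R_F=\partial(\mathbf 1_\Omega F\alpha)-\mathbf 1_\Omega\,\partial F\wedge\alpha
\]
on $X$. Applying \eqref{eq:dual} to $\psi=F\theta$, with $\theta$ smooth on $X$, gives $R_F\wedge\omega^m=0$. Wedging with $\omega^m$ is injective in degree $r+1$, so $R_F=0$. In other words,
\begin{equation}\label{eq:Ftheta}
 \int_\Omega\alpha\wedge\partial(F\theta)=0
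 \quad\text{for all smooth $(n-r-1,n)$-forms $\theta$ on $X$.}
\end{equation}

Now let $\psi\in\Dom\ddbar$ have bidegree $(n,n-r-1)$. There is a $\psi'\in L^2(\Omega)$ with $\ddbar\psi'=\ddbar\psi$ and $\overline\nabla\psi'\in L^2(\Omega)$. If $r=n-1$, take $\psi'=\psi$. Otherwise, let $\psi_j$ be the component of $\psi|_{\Omega_j}$ orthogonal to $\ker\ddbar$. Then $\|\psi_j\|\le\|\psi\|$, and $\|\overline\nabla\psi_j\|\le\|\ddbar\psi\|$ by \eqref{eq:basic}, so a weak limit will do. By a partition of unity on $X$, the conjugate of $\psi'$ is a finite sum of forms $F\theta$ as in \eqref{eq:Ftheta}. Hence $\int_\Omega\alpha\wedge\partial\bar\psi=0$, and $\alpha\in Z^r$ by \eqref{eq:dual}.
\end{proof}

Since $\cA^0$ consists of the constants in $W_0$, the case $p=q$ recovers Takakura's theorem for the reduced groups. Theorem~\ref{thm:main} amounts to computing $\cA^1$.

\begin{corollary}\label{cor:split}
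If $K$ is not polar, then $Z^1$ is the orthogonal direct sum of $\cA^1$ and $\partial W_0$.
\end{corollary}
\begin{proof}
By (S2) and (S3), $\partial W_0$ is a closed subspace of $Z^1$. A form $a\in Z^1$ is orthogonal to it exactly when $a\wedge\omega^{n-1}$ is $\ddbar$-closed, that is, harmonic. Apply Proposition~\ref{prop:harm} in bidegree $(n,n-1)$.
\end{proof}

\subsection{Pencils}\label{sec:pencils}

Let $f=P/Q$ be primitive. We regard it as a map on the complement of its base locus $\{P=Q=0\}$, which is polar. All members of the pencil have the same volume. Fubini's theorem therefore gives a constant $\kappa>0$ such that
\begin{equation}\label{eq:norm}
 \|f^*\eta\|^2_{L^2(X)}=\kappa\int_{\PP^1}i\eta\wedge\bar\eta
\end{equation}
for all measurable $(1,0)$-forms $\eta$. In particular, if $k\in C^\infty(\PP^1)$, then $k\circ f$ is a quasi-continuous element of $W$. It belongs to $\cW$, since a multiple of $i\partial\ddbar\log(|P|^2+|Q|^2)$ serves as the closed current.

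There is a Zariski open set $X^\circ$ on which $f$ is a submersion to $\CC$ with connected fibres. If the distributional derivatives of a locally integrable function on $X^\circ\cap f^{-1}(D)$ vanish along the fibres, where $D\subset\PP^1$ is open, then that function agrees almost everywhere with a function of $f$.

\section{Proof of the Main Theorem}

We call a form $a\in L^2_{1,0}(X)$ \emph{dominated} if $ia\wedge\bar a$ is bounded above by a closed positive current on $X$. Thus $\cW$ consists of the $w\in W$ for which $\partial w$ is dominated. No condition is imposed on $\partial\bar w$.

\begin{lemma}\label{lem:closed}
If $a\in Z^1$ and $\sigma$ is a square-integrable holomorphic form on $\Omega$, then $\partial(a\wedge\bar\sigma)=0$ as a current on $X$.
\end{lemma}
\begin{proof}
Take test forms $a_j\to a$ with $\partial a_j\to0$ in $L^2$. Then $a_j\wedge\bar\sigma\to a\wedge\bar\sigma$ and $\partial(a_j\wedge\bar\sigma)=\partial a_j\wedge\bar\sigma\to0$ in $L^1(X)$.
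\end{proof}

Let $\alpha\in\cA^1$. Taking $\sigma=1$ gives $\partial\alpha=0$ on $X$. Since $H^{0,1}(X)=0$, there is a $u\in W$, unique up to a constant, with
\[
 \partial u=\alpha\quad\text{on }X.
\]
We call $u$ the \emph{potential} of $\alpha$. It is complex valued and pluriharmonic on $\Omega$. Taking $\sigma=\alpha$ shows that the real current $i\alpha\wedge\bar\alpha$ is closed on $X$. Hence $\alpha$ is dominated and $u\in\cW$.

The next lemma is a variant of the regularization used for the complex Sobolev space; compare Vigny \cite{Vig}.

\begin{lemma}\label{lem:smooth}
Let $a$ be dominated and let $w\in\cW$. There are smooth functions $w_j$, converging to $w$ in $W$ and almost everywhere, such that $a\wedge\partial w_j$ and $a\wedge\partial\bar w_j$ are bounded in $L^2(X)$. These forms converge to $a\wedge\partial w$ and $a\wedge\partial\bar w$ in $L^1$ and weakly in $L^2$.
\end{lemma}
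\begin{proof}
Choose closed positive currents $T\ge ia\wedge\bar a$ and $S\ge i\partial w\wedge\overline{\partial w}$. Let $w_j$ and $S_j$ be the averages of the translates of $w$ and $S$ with respect to a smooth nonnegative approximate identity on $U(n+1)$. They are smooth, $w_j\to w$ in $W$, and $S_j$ is cohomologous to $S$. By the Cauchy--Schwarz inequality, $i\partial w_j\wedge\overline{\partial w_j}\le S_j$.

The $(1,1)$ part of the exact form $i\,dw_j\wedge d\bar w_j$ is
$i\partial w_j\wedge\overline{\partial w_j}-i\partial\bar w_j\wedge\overline{\partial\bar w_j}$.
As $T$ is closed,
\[
 \int_X T\wedge i\partial\bar w_j\wedge\overline{\partial\bar w_j}\wedge\omega^{n-2}
 =\int_X T\wedge i\partial w_j\wedge\overline{\partial w_j}\wedge\omega^{n-2}
 \le\int_X T\wedge S_j\wedge\omega^{n-2}.
\]
The last integral does not depend on $j$. For a $(1,0)$-form $b$, the form $ia\wedge\bar a\wedge ib\wedge\bar b\wedge\omega^{n-2}$ is a fixed positive multiple of $|a\wedge b|^2\omega^n$. This proves the $L^2$ bounds. Convergence in $L^1$ follows from $a\in L^2$, and together with the bounds it gives weak convergence in $L^2$. Finally, pass to a subsequence for which $w_j\to w$ almost everywhere.
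\end{proof}

We can now prove our version of the cup product lemma.

\begin{lemma}\label{lem:cup}
If $\alpha\in\cA^1$ and $w\in\cW$ is pluriharmonic on $\Omega$, then $\alpha\wedge\partial w=\alpha\wedge\partial\bar w=0$.
\end{lemma}
\begin{proof}
The form $\gamma=\alpha\wedge\partial\bar w$ is holomorphic on $\Omega$, and it is square-integrable by Lemma~\ref{lem:smooth}. By Lemma~\ref{lem:closed}, $\alpha\wedge\bar\gamma$ is $\partial$-closed on $X$. Hence
\[
 \int_X\alpha\wedge\partial\bar w_j\wedge\bar\gamma\wedge\omega^{n-2}=0 .
\]
Weak convergence gives $\|\gamma\|^2=0$. The same argument applies to $\alpha\wedge\partial w$.
\end{proof}

\begin{lemma}\label{lem:mult}
Let $a\in Z^1$ be dominated, and let $w\in\cW$ satisfy $a\wedge\partial w=a\wedge\partial\bar w=0$. Then $g(w)a\in Z^1$ for every bounded continuous function $g$ on $\CC$.
\end{lemma}
\begin{proof}
As $Z^1$ is closed in $L^2$, we may assume that $g\in C_c^\infty(\CC)$. The forms $g(w_j)a$ lie in $\Dom\partial_c$ and tend to $g(w)a$ in $L^2$. By Lemma~\ref{lem:smooth},
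\[
 \partial_c\bigl(g(w_j)a\bigr)
 =\bigl(g_\zeta(w_j)\,\partial w_j+g_{\bar\zeta}(w_j)\,\partial\bar w_j\bigr)\wedge a
\]
is bounded in $L^2$ and tends to zero in $L^1$. It therefore tends to zero weakly in $L^2$. The graph of $\partial_c$ is weakly closed, so $g(w)a\in Z^1$.
\end{proof}

The next lemma is the source of algebraicity.

\begin{lemma}\label{lem:alg}
Let $u$ be the potential of $\alpha\in\cA^1$. If $du\wedge d\bar u\not\equiv0$ on $\Omega$, there is a primitive rational function $f$ with $df\wedge\alpha=0$.
\end{lemma}
\begin{proof}
The form $\alpha$ is closed on $\Omega$ and is not identically zero. Near a point where $\alpha$ and $du\wedge d\bar u$ are both nonzero, choose a coordinate polydisc $N=\{(z,t)\in\Delta^{n-1}\times\Delta\}$, contained in $\Omega$ and in an affine chart, on which $\alpha=dt$. By Lemma~\ref{lem:cup}, $\partial\bar u$ is a multiple of $dt$, so $u=U(t)$ on $N$. After shrinking $\Delta$, the map $U$ is a diffeomorphism onto its image. Put $L_t=\Delta^{n-1}\times\{t\}$.

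\emph{Step 1: almost every $L_t$ is algebraic.}
Let $T=i\alpha\wedge\bar\alpha$. By Lemmas~\ref{lem:cup}, \ref{lem:mult} and~\ref{lem:closed}, the current $g(u)T$ is closed on $X$ for every real bounded continuous $g$. The trace measure of $T$ is finite and carried by $\Omega$. Let $\mu$ be its image under $u$. Disintegrating the trace measure along $u$, we get positive currents $T_c$ on $X$, carried by the sets $\Omega\cap\{u=c\}$, such that
\[
 g(u)T=\int_\CC g(c)\,T_c\,d\mu(c)
\]
for all $g$. Testing on a countable dense set of forms shows that $T_c$ is closed on $X$ for $\mu$-almost every $c$.

On $N$ we have $T=\int_\Delta[L_t]\,i\,dt\wedge d\bar t$. Thus Lebesgue measure on $U(\Delta)$ is absolutely continuous with respect to $\mu$. By uniqueness of disintegration, $T_{U(t)}|_N=\varepsilon_t[L_t]$ with $\varepsilon_t>0$ for almost every $t$.

By Siu's theorem \cite{Siu74}, the set where a closed positive current has Lelong number at least $\varepsilon$ is analytic, and a $(1,1)$-current dominates $\varepsilon[C]$ for each irreducible hypersurface $C$ in that set. With Chow's theorem, this shows that almost every $L_t$ lies in an irreducible algebraic hypersurface $C_t$ with $T_{U(t)}\ge\varepsilon_t[C_t]$. Consequently, for almost every $t$,
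\begin{equation}\label{eq:ae}
 x\in\Omega\quad\text{and}\quad u(x)=U(t)\qquad\text{for almost every }x\in C_t .
\end{equation}

\emph{Step 2: a holomorphic family.}
Let $d$ be the least integer such that uncountably many $L_t$ lie in hypersurfaces of degree $d$. The vanishing on $L_t$ of a homogeneous polynomial of degree $d$ is a system of linear equations whose coefficients are holomorphic in $t$. Its maximal minors vanish on an uncountable set, hence identically. Replace $\Delta$ by a subdisc on which the rank is constant. We obtain polynomials $P_t\ne0$ of degree $d$, holomorphic in $t$, with $P_t|_{L_t}=0$.

By the minimality of $d$, all but countably many $P_t$ are irreducible. So for almost every $t$, the polynomial $P_t$ is irreducible, $C_t=\{P_t=0\}$, and \eqref{eq:ae} holds. Call such $t$ \emph{good}. Distinct good parameters give distinct hypersurfaces, by \eqref{eq:ae}.

\emph{Step 3: the intersections do not move.}
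Let $B$ be the common zero set of all the $P_t$. We claim that $C_t\cap C_{t'}=B$ for distinct good $t$ and $t'$. Suppose that $x_0\in(C_t\cap C_{t'})\setminus B$. The function $s\mapsto P_s(x_0)$ has isolated zeros at $t$ and $t'$. By the Weierstrass preparation theorem, on some ball near $x_0$ there are holomorphic functions $s_1,s_2$ with disjoint ranges such that $P_{s_i(x)}(x)=0$. They are nonconstant because $P_s\ne0$, so we may shrink the ball to make them submersions. By \eqref{eq:ae} and Fubini's theorem, almost every $x$ in the ball satisfies
\[
 U(s_1(x))=u(x)=U(s_2(x)).
\]
This contradicts the injectivity of $U$.

\emph{Step 4: the pencil.}
Fix a good $t_0$, and let $\nu:\widetilde C\to C_{t_0}$ be the normalization. For good $t\ne t_0$, the divisor of $\nu^*P_t$ is effective, has fixed degree, and is supported in the proper algebraic subset $\nu^{-1}(B)$. There are only finitely many such divisors. So one of them occurs for all $t$ in an uncountable set $E$.

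Fix $t_1\in E$. For $t\in E$, the rational function $\nu^*(P_t/P_{t_1})$ has trivial divisor on the normal projective variety $\widetilde C$, so it is a constant $\lambda_t$. Then $P_t-\lambda_tP_{t_1}$ vanishes on $C_{t_0}$ and is therefore a constant multiple of $P_{t_0}$. Thus $f=P_{t_1}/P_{t_0}$ is constant on uncountably many $L_t$. It follows that $df\wedge\alpha=0$ on $N$, and hence on $\Omega$. The reducible members of the pencil form an algebraic subset of $\PP^1$ that omits $P_{t_0}$, so $f$ is primitive.
\end{proof}

\begin{lemma}\label{lem:fibred}
Suppose that $0\ne\alpha\in\cA^1$ and that $df\wedge\alpha=0$ for a primitive $f$. Then $\Omega$ is fibred by $f$, and $\cA^1\subset f^*A^2(D)$.
\end{lemma}
\begin{proof}
Suppose that a base point $x$ of $f$ lies in $\Omega$. Write $\alpha=dF$ near $x$, with $F$ holomorphic and $F(x)=0$. Since $dF\wedge df=0$, the function $F$ vanishes on the germs at $x$ of infinitely many members of the pencil. So $F=0$, a contradiction. Hence $f$ is holomorphic on $\Omega$, and $D=f(\Omega)$ is a domain in $\PP^1$. Put $V=f^{-1}(D)$.

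On $X^\circ$ write $i\alpha\wedge\bar\alpha=\rho\,i\,df\wedge d\bar f$. This current is closed, so $\rho$ is almost everywhere a function of $f$. It is positive almost everywhere on $\Omega$, hence almost everywhere on $V$. It vanishes on $K$. Therefore $K\cap V$ has measure zero.

Let $\beta\in\cA^1$ have potential $w$. By Lemma~\ref{lem:cup}, the derivatives of $w$ along the fibres vanish on $\Omega\cap X^\circ$, hence almost everywhere on $V$. Since $w\in W$, we get $w=H\circ f$ almost everywhere on $V$, for some function $H$. On $\Omega$ the function $w$ is continuous and $f$ is open, so $H$ can be taken continuous on $D$. It is harmonic outside a finite set, and thus on all of $D$. Now $\beta=f^*\partial H$, and $\partial H\in A^2(D)$ by \eqref{eq:norm}. This proves that $\cA^1\subset f^*A^2(D)$. In particular $A^2(D)\ne0$. Closed polar sets are removable for square-integrable holomorphic forms, so $\PP^1\setminus D$ is not polar.

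It remains to prove that $K\cap V$ is polar. Suppose it is not. Write $\alpha=f^*\eta$. For $k\in C_c^\infty(D)$, Lemma~\ref{lem:mult} with $w=k\circ f$ gives $f^*(k\eta)\in Z^1$. The forms $k\eta$ are dense in $L^2_{1,0}(D)$, so \eqref{eq:norm} gives $f^*L^2_{1,0}(D)\subset Z^1$. In particular $f^*\partial k\in Z^1$.

Since $\partial k$ is orthogonal to $A^2(D)$, the form $f^*\partial k$ is orthogonal to $\cA^1$. By Corollary~\ref{cor:split}, $\partial(k\circ f)=\partial\phi$ on $X$ for some $\phi\in W_0$. Thus $k\circ f-\phi$ is constant, and by (S1) the function $k\circ f$ is constant q.e.\ on $K$. On the other hand, each fibre of $f$ is polar and $K\cap V$ is not. So $D$ contains two disjoint closed discs over each of which $K$ is nonpolar. Taking $k=0$ on one disc and $k=1$ on the other gives a contradiction.
\end{proof}

\begin{lemma}\label{lem:band}
If $\cA^1\ne0$ and $\Omega$ is not fibred, then $\dim\cA^1=1$ and $\Omega$ is a band.
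\end{lemma}
\begin{proof}
Let $u$ be the potential of a nonzero $\alpha\in\cA^1$. By Lemma~\ref{lem:cup}, $\partial\bar u=\lambda\alpha$ on $\Omega$ with $\lambda$ meromorphic. By Lemmas~\ref{lem:alg} and~\ref{lem:fibred},
\[
 0=du\wedge d\bar u=(1-|\lambda|^2)\,\alpha\wedge\bar\alpha\quad\text{on }\Omega.
\]
So $\lambda$ is a constant of modulus one. Multiplying $\alpha$ by a constant, we may assume that $\lambda=1$. Then $d\operatorname{Im}u=0$ on $\Omega$. By (S3),
\[
 \|\ddbar u\|_{L^2(X)}=\|\alpha\|=\|\ddbar u\|_{L^2(\Omega)},
\]
so $du=0$ almost everywhere on $K$. Hence $\operatorname{Im}u$ is constant on $X$.

Thus every element of $\cA^1$ is a complex multiple of one with a real potential. If $h_1,h_2$ are real potentials, then $h_1+ih_2=ch_3+c'$ with $h_3$ real and $c,c'$ constant. So $\partial h_1$ and $\partial h_2$ are linearly dependent. Therefore $\cA^1=\CC\,\partial h$ for a nonconstant real $h\in\cW$ that is pluriharmonic on $\Omega$.

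By (S1) and (S4), $h$ is not q.e.\ equal to a constant on $K$. In particular $K$ is not polar. Put $G(x)=\sqrt{1+x^2}$. By Lemma~\ref{lem:mult}, $\partial(G(h))=G'(h)\partial h\in Z^1$. Corollary~\ref{cor:split} gives constants $c,c'$ with
\[
 G(h)-ch-c'\in W_0.
\]
Taking real parts, we may assume that they are real. Thus $G(h)=ch+c'$ q.e.\ on $K$. A line meets the graph of the strictly convex function $G$ at most twice. So, outside a polar set, $h$ takes exactly two values on $K$. An affine change of $h$ makes them $0$ and $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:harm}, it suffices to compute $\cA^1$.

Suppose that $\Omega$ is fibred. After a M\"obius transformation, $D\subset\CC$. For $k\in C_c^\infty(D)$ we have $k\circ f\in W_0$ by (S1), so $f^*\partial k$ is a dominated element of $Z^1$. Lemma~\ref{lem:mult} gives $f^*(k'\partial k)\in Z^1$ for all $k'\in C_c^\infty(D)$. Every test $(1,0)$-form on $D$ can be written as $k'\partial k$. By \eqref{eq:norm}, $f^*A^2(D)\subset\cA^1$. The Bergman space of a plane domain with nonpolar complement is nonzero \cite[\S VI]{Car}, and hence infinite-dimensional \cite{Wie}. Lemma~\ref{lem:fibred} now applies and gives $\cA^1=f^*A^2(D)$. This proves (i).

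Suppose that $\Omega$ is a band. By (S1), $\max(-h,0)$ and $\max(h-1,0)$ belong to $W_0$, and (S4) shows that $0\le h\le1$. Also $dh=0$ almost everywhere on $K$, so $h$ is nonconstant on $\Omega$. Again by (S1), $h(1-h)\in W_0$. So $(1-2h)\partial h$ is a dominated element of $Z^1$. By Lemma~\ref{lem:mult},
\[
 \frac{(1-2h)^2}{(1-2h)^2+\varepsilon}\,\partial h\in Z^1\qquad(\varepsilon>0).
\]
Letting $\varepsilon\downarrow0$ gives $0\ne\partial h\in\cA^1$. Together with Lemma~\ref{lem:band}, this proves (ii). The same lemma gives (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $\hL{q+1}q(\Omega)$ is finite-dimensional, then the range of $\ddbar$ is closed, and the group equals $\hR{q+1}q(\Omega)$. This proves the first assertion. A plane domain with nonpolar complement has a nonconstant bounded harmonic function. So both fibred domains and bands have nonconstant bounded pluriharmonic functions, which proves the second.
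\end{proof}

\section{Examples}

\begin{example}[Hartogs triangles and Fatou--Bieberbach domains]
If $P/Q$ is primitive, then $\Omega=\{|P|<|Q|\}$ is fibred over $\DD$. Hence $\hR{q+1}q(\Omega)\simeq A^2(\DD)$ for $1\le q\le n-1$. Linear $P$ and $Q$ give the Hartogs triangles of \cite{Shaw,Chen}. By Corollary~\ref{cor:main}, the same groups vanish for every domain in $\PP^n$ biholomorphic to $\CC^n$.
\end{example}

\begin{example}[Bands from a H\'enon map]\label{ex:henon}
Let $G^+$ be the forward Green function of a H\'enon map. It is continuous, plurisubharmonic and of logarithmic growth on $\CC^2$, and it is pluriharmonic on the escaping set $U_+=\{G^+>0\}$. By Hubbard and Oberste-Vorth \cite{HOV}, each level set $\{G^+=c\}$, $c>0$, is foliated by copies of $\CC$, each of them dense in that level set.

For $0\le a<b<\infty$, the set $\Omega_{a,b}=\{a<G^+<b\}$ is a pseudoconvex domain. Let $\chi$ be the convex function that vanishes on $(-\infty,a]$ and has $\chi''=\mathbf 1_{(a,b)}$. Put $h=\chi'(G^+)/(b-a)$. Then
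\[
 (b-a)^2\,i\partial h\wedge\ddbar h\le i\partial\ddbar\chi(G^+).
\]
The right side extends to a closed positive current on $\PP^2$, because $\chi(G^+)$ has logarithmic growth. The line at infinity is polar, so $h\in\cW$ and $\Omega_{a,b}$ is a band. It is not fibred, since otherwise $\partial h\in f^*A^2(D)$ and the leaves would be algebraic.

A bounded pluriharmonic function on $U_+$ is constant on the leaves, and hence on the level sets. It is then an affine function of $G^+$, so it is constant. Therefore
\[
 \hR21(\Omega_{a,b})=\CC\,\partial G^+\wedge\omega,\qquad \hR21(U_+)=0 .
\]
\end{example}

\begin{example}[The case $p-q=2$]\label{ex:higher}
Let $\Omega=\DD\times\Omega_{0,1}\subset\CC^3\subset\PP^3$, with coordinate $z$ on $\DD$ and $h$ as in Example~\ref{ex:henon}. The restrictions of $\omega$ to the planes $\{z\}\times\CC^2$, $|z|<1$, are uniformly equivalent. So for an $(r,0)$-form $a$ on $\Omega_{0,1}$, the norm of $k(z)\,dz\wedge a$ on $\Omega$ is comparable to $\|k\|_{L^2(\DD)}\|a\|$.

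Choose test forms $a_j\to\partial h$ on $\Omega_{0,1}$ with $\partial a_j\to0$. For $k\in C_c^\infty(\DD)$ we have $\partial(k\,dz\wedge a_j)=-k\,dz\wedge\partial a_j\to0$. By density, $k\,dz\wedge\partial h\in Z^2$ for all $k\in L^2(\DD)$. Taking $k$ holomorphic and applying Proposition~\ref{prop:harm}, we see that $\hR31(\Omega)$ is infinite-dimensional.

Nevertheless, no irreducible algebraic curve lies in $\Omega$ up to a polar subset of the curve. The bounded functions $z$ and $h$ would be constant on it, so it would contain a leaf from Example~\ref{ex:henon}. Thus the algebraicity in Theorem~\ref{thm:main} does not extend to $p-q=2$.
\end{example}

\begin{thebibliography}{99}
\bibitem{AH} D.~R. Adams and L.~I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.
\bibitem{Car} L.~Carleson, \emph{Selected Problems on Exceptional Sets}, Van Nostrand, 1967.
\bibitem{Chen} J.~Chen, \emph{Vanishing theorems for $L^2$ Dolbeault cohomology groups of projective Hartogs triangles}, arXiv:2610.37572.
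\bibitem{DS} T.-C. Dinh and N.~Sibony, \emph{Decay of correlations and the central limit theorem for meromorphic maps}, Comm. Pure Appl. Math. \textbf{59} (2006).
\bibitem{FS} S.~Fu and M.-C. Shaw, \emph{Sobolev estimates and duality for $\ddbar$ on domains in $\mathbb{CP}^n$}, Pure Appl. Math. Q. \textbf{18} (2022).
\bibitem{Fuj} R.~Fujita, \emph{Domaines sans point critique int\'erieur sur l'espace projectif complexe}, J. Math. Soc. Japan \textbf{15} (1963).
\bibitem{Gro} M.~Gromov, \emph{Sur le groupe fondamental d'une vari\'et\'e k\"ahl\'erienne}, C. R. Acad. Sci. Paris \textbf{308} (1989).
\bibitem{HI} G.~M. Henkin and A.~Iordan, \emph{Regularity of $\ddbar$ on pseudoconcave compacts and applications}, Asian J. Math. \textbf{4} (2000).
\bibitem{HOV} J.~H. Hubbard and R.~W. Oberste-Vorth, \emph{H\'enon mappings in the complex domain I}, Publ. Math. IH\'ES \textbf{79} (1994).
\bibitem{LS} C.~Laurent-Thi\'ebaut and M.-C. Shaw, \emph{Solving $\ddbar$ with prescribed support on Hartogs triangles in $\CC^2$ and $\mathbb{CP}^2$}, arXiv:1609.04194.
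\bibitem{NR1} T.~Napier and M.~Ramachandran, \emph{$L^2$ Castelnuovo--de Franchis, the cup product lemma, and filtered ends of K\"ahler manifolds}, arXiv:0711.1155.
\bibitem{NR2} T.~Napier and M.~Ramachandran, \emph{The Bochner--Hartogs dichotomy for bounded geometry hyperbolic K\"ahler manifolds}, arXiv:1506.04328.
\bibitem{Shaw} M.-C. Shaw, \emph{$L^2$-Sobolev theory for $\ddbar$ on domains in $\mathbb{CP}^n$}, arXiv:2507.19355.
\bibitem{Siu74} Y.-T. Siu, \emph{Analyticity of sets associated to Lelong numbers and the extension of closed positive currents}, Invent. Math. \textbf{27} (1974).
\bibitem{Siu82} Y.-T. Siu, \emph{Complex-analyticity of harmonic maps, vanishing and Lefschetz theorems}, J. Differential Geom. \textbf{17} (1982).
\bibitem{Tak} M.~Takakura, \emph{Diagonal $L^2$ Dolbeault cohomology of pseudoconvex domains in complex projective space}, arXiv:2611.41348.
\bibitem{Tke} A.~Takeuchi, \emph{Domaines pseudoconvexes infinis et la m\'etrique riemannienne dans un espace projectif}, J. Math. Soc. Japan \textbf{16} (1964).
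\bibitem{Vig} G.~Vigny, \emph{Dirichlet-like space and capacity in complex analysis in several variables}, J. Funct. Anal. \textbf{252} (2007).
\bibitem{Wie} J.~Wiegerinck, \emph{Domains with finite dimensional Bergman space}, Math. Z. \textbf{187} (1984).
\end{thebibliography}

\end{document}
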